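\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title[The Skyrme model at the scale-invariant regularity]{Large data global existence and soliton resolution for the equivariant Skyrme model at the scale-invariant regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
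We prove that the equivariant Skyrme equation has a global flow for large data in $\dot H^{3/2}\times\dot H^{1/2}$, hence in $H^s\times H^{s-1}$ for every $s\geq 3/2$, and that all these solutions, whose energy may be infinite, scatter to the skyrmion of their degree. We also show that $H^s$ regularity is generically lost at once when $1\leq s\leq 5/2$, so the known range $s>5/2$ for its persistence is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and main results}

The \textit{Skyrme model} \cite{S} describes baryons as topological solitons of a field $U:\R^{3+1}\to\mathbb S^3$. It adds a quartic term to the action of the nonlinear $\sigma$ model, which becomes
\[
\int_{\R^{3+1}}\Big\{\frac12h^\mu_\mu+\frac14\big(h^\mu_\mu h^\nu_\nu-h^{\mu\nu}h_{\mu\nu}\big)\Big\}\,dt\,dx,\qquad h_{\mu\nu}=\langle\p_\mu U,\p_\nu U\rangle.
\]
For equivariant fields $U=(\cos u,\frac xr\sin u)$, with $u=u(t,r)$ and $r=|x|$, the Euler--Lagrange equation is
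\begin{equation}\label{main}
\Big(1+\frac{2\sin^2u}{r^2}\Big)(u_{tt}-u_{rr})-\frac2ru_r+\frac{\sin2u}{r^2}\Big(1+u_t^2-u_r^2+\frac{\sin^2u}{r^2}\Big)=0.
\end{equation}
Its conserved energy is $E[u]=\int_0^\infty\{\frac12a^2(u_t^2+u_r^2)+V\}\,dr$, where
\[
a(r,u)=(r^2+2\sin^2u)^{1/2},\qquad V(r,u)=\sin^2u+\frac{\sin^4u}{2r^2}.
\]
We fix the \textit{degree} $n\geq0$ by requiring $u(t,0)=0$ and $u(t,\infty)=n\pi$; the convention of \cite{GG} corresponds to $n\pi-u$. The static solution $Q$ of finite energy and degree $n$ is called the \textit{skyrmion}. As in \cite{Li} and \cite[Theorem 2.1]{GG}, Sobolev regularity refers to the radial function $v$ on $\R^5$ defined by
\[
u=\varphi(r)+rv,
\]
where $\varphi$ is smooth, $\varphi=0$ on $[0,1/2]$, and $\varphi=n\pi$ on $[1,\infty)$.

To give a meaning to rough solutions, we use the change of unknown of Li \cite{Li}, in the simplified form of Jeong \cite{J}:
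\[
\Psi=G(r,u):=\int_0^ua(r,\theta)\,d\theta,\qquad\Theta:=G(r,\varphi),\qquad\Psi_Q:=G(r,Q).
\]
It is invertible and turns \eqref{main} into a semilinear equation
\begin{equation}\label{semi}
\Psi_{tt}+\cL\Psi=r^{-2}\cN(r,\Psi),\qquad\cL=-\p_r^2+\frac2{r^2},
\end{equation}
with $\cN$ given in Section 2. The operator $r^{-2}\cL r^2$ is the radial part of $-\Delta$ on $\R^5$, and solutions of $\Psi_{tt}+\cL\Psi=0$ are called \textit{free waves}. We write $\Psi[t]=(\Psi(t),\Psi_t(t))$ and
\[
\cH^s=r^2\big(\dot H^s_{\rm rad}\times\dot H^{s-1}_{\rm rad}\big)(\R^5),\qquad\cX=\cH^{1/2}+\cH^{3/2},\qquad\cX_n=(\Theta,0)+\cX.
\]
The finite energy data of degree $n$ form the subset $(\Theta,0)+\cH^1$ of $\cX_n$. A \textit{solution} on an interval $I$ is a function with $\Psi[\cdot]\in C(I;\cX_n)$ which satisfies \eqref{semi} in Duhamel form and for which $\int_0^1\Psi^4r^{-2}\,dr$ is locally integrable in time.

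\begin{theorem}\label{th1}
The map $(v,v_t)\mapsto(\Psi,\Psi_t)$ is continuous from $(\dot H^{3/2}_{\rm rad}\times\dot H^{1/2}_{\rm rad})(\R^5)$ to $\cX_n$. For all data in $\cX_n$, and in particular for all radial data
\[
(v_0,v_1)\in H^s\times H^{s-1}(\R^5),\qquad s\geq\frac32,
\]
the following statements hold.
\begin{enumerate}
\item[(i)] There is a unique solution $\Psi$ on $\R$. For every $T>0$, it depends continuously on its data as an element of $C([-T,T];\cX_n)$.
\item[(ii)] There are free waves $\Psi_\pm$ with data in $\cX$ such that
\[
\lim_{t\to\pm\infty}\big\|\Psi[t]-(\Psi_Q,0)-\Psi_\pm[t]\big\|_{\cX}=0.
\]
\end{enumerate}
\end{theorem}

By (i), the solution with data $(v_0,v_1)$ is the limit of the classical solutions of \eqref{main} generated by any smooth approximation of these data. The second result explains why the flow cannot be described in $H^s$ itself.

\begin{theorem}\label{th2}
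Let $1\leq s\leq5/2$. For all data in a dense $G_\delta$ subset of $(H^s_{\rm rad}\times H^{s-1}_{\rm rad})(\R^5)$, there is no $T>0$ for which \eqref{main} has a solution with
\[
v\in C([0,T];H^s(\R^5))\cap C^1([0,T];H^{s-1}(\R^5)).
\]
\end{theorem}

\begin{remark}
The exponent $3/2$ cannot be lowered in Theorem \ref{th1}(ii), because below it the data no longer determine a degree. For instance, if $n\geq1$, the static solution $u\equiv n\pi$ has $v\in H^s$ for every $s<3/2$. We make no claim about (i) for $s<3/2$.
\end{remark}

\subsection{Earlier work and comparison with the main results}

Global regularity for large data was proved by Li \cite{Li} for $s\geq4$ and by Geba and Grillakis \cite{GG} for $s>7/2$. Geba, Nakanishi, and Rajeev \cite{GNR} treated small data in Besov spaces at the level $s=5/2$. Relaxation to the skyrmion was observed numerically in \cite{BCR}, and linear stability for $n=1$ was established in \cite{CDSS}.

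The closest work is the recent paper of Jeong \cite{J}. It proves that the skyrmion is unique in each degree, that \eqref{main} is globally well-posed in the energy space and in $H^s\times H^{s-1}$ for $s>5/2$, and that every finite energy solution scatters to the skyrmion. Theorem \ref{th1} removes the finite energy hypothesis at both small and large scales. For example, it allows $u_0=r^\beta$ near zero and $u_0=n\pi-r^{-\beta}$ near infinity for every $\beta>0$, whereas finite energy requires $\beta>1/4$ and $\beta>1/2$, respectively. In the inhomogeneous scale, the new range is $3/2\leq s<7/4$. Theorem \ref{th2} and \cite[Remark 1.1]{J} together show that, for $s\geq1$, the conclusion of \cite[Theorem 2.1]{GG} holds if and only if $s>5/2$.

As emphasized in \cite{J}, equation \eqref{semi} behaves like the Yang--Mills equation near the origin and like the wave map equation near infinity. The two summands of $\cX$ are the critical spaces of these two equations. We split off small solutions of both, following the Fourier truncation method of Bourgain \cite{B} (see also \cite{KPV,GP}). Dodson \cite{D1,D2} carried this method to the critical regularity for radial defocusing wave equations, and the idea of controlling the interaction terms by Morawetz estimates is taken from his work.

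Two further difficulties arise here. First, the potential near the origin is periodic, so a Morawetz estimate controls only the distance from the solution to a lattice. Lemma \ref{lem-max} converts this into an endpoint Strichartz bound. Secondly, the finite energy part of the solution is driven by a force which is only square integrable in time, and its energy could grow without bound. We exclude this by rescaling the flux through outgoing light cones. The rigidity of nonradiating solutions, on which that step rests, is a principle used in \cite{Ko,DKM,KLS,LR,J}. The only result that we need from \cite{J} is the static one recalled in Subsection \ref{sub-Q}.

\subsection{Outline of the paper}

Section 2 describes the nonlinearity and the skyrmion, and Section 3 collects the linear tools. We prove Theorem \ref{th1}(i) in Section 4, local convergence to the skyrmion in Section 5, and Theorem \ref{th1}(ii) in Section 6. Section 7 contains the proof of Theorem \ref{th2}. The assertion about the initial data in Theorem \ref{th1} is verified in the appendix.

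\section{Preliminaries}

\subsection{The semilinear equation and its two limits}

Let $\Box=\p_t^2-\p_r^2$. Since $\Box\Psi=a\Box u+a_u(u_t^2-u_r^2)-2a_ru_r-G_{rr}$, equation \eqref{main} is equivalent to
\begin{equation}\label{eq-f}
\Box\Psi+f(r,\Psi)=0,\qquad f=\frac{\sin2u}{2r^2}\Big(a+\frac{r^2}a\Big)+G_{rr},\qquad G_{rr}=\int_0^u\frac{2\sin^2\theta}{a^3}\,d\theta.
\end{equation}
This is \eqref{semi} with $\cN=2\Psi-r^2f$. Using $\p_\Psi=a^{-1}\p_u$, one finds
\begin{equation}\label{dN}
\cN(r,0)=0,\qquad\cN_\Psi=\Big(3+\frac{r^4}{a^4}\Big)\sin^2u.
\end{equation}
The limits of $\cN$ for small and large $r$ are
\[
\cN_0(\Psi)=2\Psi-W'(\Psi),\qquad\cN_\infty(r,\Psi)=2\Psi-r\sin(2\Psi/r),
\]
where $W(G(0,u))=\frac12\sin^4u$. Explicitly, $W$ has period $2\sqrt2$ and equals $\Psi^2(1-\Psi/\sqrt8)^2$ on $[0,2\sqrt2]$. Both $W'$ and $W''$ are Lipschitz. Hence, with $d(\Psi):=\operatorname{dist}(\Psi,2\sqrt2\,\mathbb Z)$,
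\begin{equation}\label{W}
W\sim d^2,\qquad|W'(\Psi+z)-W'(\Psi)-W'(z)|\lesssim\min\{1,|z|\}\,d(\Psi).
\end{equation}
We also set
\[
P(r)=G(r,\pi),\qquad q=P''/P,\qquad\cR=f-r^{-2}W'(\Psi),\qquad B=q\Psi-\cR.
\]

\begin{lemma}\label{lem-N}
We have $f(r,\Psi+P)=f(r,\Psi)+P''$ and, with absolute constants,
\begin{gather}
0\leq\cN_\Psi\lesssim\min\{1,|\Psi|,\Psi^2/r^2\},\qquad|\cN_{\Psi\Psi}|\lesssim\min\{1,|\Psi|/r^2\},\label{N1}\\
|\cN-\cN_\infty|\lesssim|\Psi|/r^2\qquad(r\geq1),\label{N2}\\
|\cR|\lesssim r^{-1/2}|\Psi|,\quad|\cR(r,\Psi+z)-\cR(r,\Psi)|\lesssim r^{-1/2}(1+|\Psi|)|z|\qquad(r\leq1),\label{N3}\\
0<q\lesssim\min\{r^{-1/2},r^{-4}\},\quad-q'\gtrsim\min\{r^{-1/2},r^{-1}\}\,q,\quad|B|\lesssim r^{-1}+r^{-2}.\label{N4}
\end{gather}
\end{lemma}

\begin{proof}
The identity expresses the symmetry $u\mapsto u+\pi$. From the definition of $G$,
\[
r|u|\leq|\Psi|,\qquad\sin^2u\lesssim|\Psi|,\qquad|u|\lesssim1+|\Psi|.
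\]
Formula \eqref{dN} gives $|\cN_{\Psi\Psi}|\leq4|\sin2u|/a$, and \eqref{N1} follows. For $r\geq1$, we have $0\leq a-r\leq1/r$, $|\Psi-ru|\leq|u|/r$, and $|G_{rr}|\lesssim|u|/r^3$. Inserting these in \eqref{eq-f} yields \eqref{N2}.

Let $r\leq1$ and $\Psi_*=G(0,u)$. Since $a\geq(r|\sin u|)^{1/2}$ and $0\leq a-a(0,u)\leq r^2/a$,
\[
|\Psi-\Psi_*|+r^2|G_{rr}|\lesssim r^2\int_0^{|u|}\frac{d\theta}a\lesssim r^{3/2}(1+|\Psi|).
\]
By \eqref{eq-f} and \eqref{dN}, $r^2f=W'(\Psi_*)+r^2G_{rr}+O(r^2)$ and $r^2f_\Psi=W''(\Psi_*)+O(r^2)$. Thus $|\cR|+|\cR_\Psi|\lesssim r^{-1/2}(1+|\Psi|)$. Considering $|z|\leq1$ and $|z|>1$ separately gives the second bound in \eqref{N3}. It contains the first one, as $\cR(r,0)=0$.

Finally, $P\sim1+r$ is increasing, $0<P''\lesssim\min\{r^{-1/2},r^{-3}\}$, and
\[
-P'''=\int_0^\pi\frac{6r\sin^2\theta}{a^5}\,d\theta\gtrsim\min\{r^{-1},r^{-4}\}.
\]
This proves the claims on $q$. The function $G_{rr}-qG$ has period $\pi$ in $u$, so its modulus is at most $P''$. The bound on $B$ now follows from \eqref{eq-f}.
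\end{proof}

\subsection{The skyrmion and its linearized operator}\label{sub-Q}

For each $n\geq0$, there is exactly one static solution $Q$ of \eqref{main} with finite energy, $Q(0)=0$, and $Q(\infty)=n\pi$ \cite[Theorem 1.1]{J}. It vanishes if $n=0$. For $n\geq1$, McLeod and Troy \cite{MT} (see \cite[Lemma 2.1]{J}) proved that $Q=O(r)$ at zero, $n\pi-Q=O(r^{-2})$ at infinity, $Q'>0$, and
\begin{equation}\label{MT}
(r^2+2\sin^2Q)Q'^2>2\sin^2Q+r^{-2}\sin^4Q.
\end{equation}
We put $b_0=\cN_\Psi(r,\Psi_Q)\lesssim\min\{r^2,r^{-4}\}$ and $\cL_Q=\cL-r^{-2}b_0$. This operator is essentially self-adjoint on $C_c^\infty(0,\infty)\subset L^2(dr)$. The next lemma is an infinitesimal version of the convexity argument of \cite{J}.

\begin{lemma}\label{lem-Q}
The operator $\cL_Q$ is nonnegative and has trivial kernel.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. Given a real $h\in C_c^\infty(0,\infty)$, define $Q_\tau$ by $Q_\tau(r+\tau h(r))=Q(r)$, and let $\alpha=h/r$, $\beta=h'$. Then
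\[
E[Q_\tau]=\int_0^\infty\Big\{e_1\frac{(1+\tau\alpha)^2}{1+\tau\beta}+\frac{e_2}{1+\tau\beta}+e_3(1+\tau\beta)+e_4\frac{1+\tau\beta}{(1+\tau\alpha)^2}\Big\}dr,
\]
with $e_1=r^2Q'^2/2$, $e_2=Q'^2\sin^2Q$, $e_3=\sin^2Q$, and $e_4=\sin^4Q/(2r^2)$. Inequality \eqref{MT} implies $e_2\geq e_4$. Since $Q$ is a critical point, the coefficient of $\tau^2$ is $\frac12\langle\cL_Qg,g\rangle$, where $g=a(r,Q)Q'h$. Therefore
\[
\tfrac12\langle\cL_Qg,g\rangle=\int\big\{e_1(\alpha-\beta)^2+e_2\beta^2+e_4(3\alpha^2-2\alpha\beta)\big\}dr\geq\int\frac{2e_4}{(raQ')^2}\,g^2\,dr.
\]
The last weight is positive almost everywhere, and the inequality extends to the domain of $\cL_Q$ by Fatou's lemma.
\end{proof}

\section{Notation and analytic tools}

\subsection{Conventions}

Unless $\R^5$ is mentioned, spatial Lebesgue norms refer to $dr$ on $(0,\infty)$. We write $L^p_\mu$ for the space-time Lebesgue space of the scale-invariant measure $d\mu=r^{-2}\,dt\,dr$. Further, $\nabla=(\p_t,\p_r)$, $\p_\pm=\p_t\pm\p_r$, and $M$ is the Hardy--Littlewood maximal operator on $\R$. A function \textit{scatters} in a space if its difference from some free wave tends to zero there as $t\to\infty$.

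Up to and including \eqref{S3}, implicit constants are absolute. Afterwards, they may depend on $n$, on the data, and on their splitting, while $C_0$ always denotes an absolute constant.

\subsection{Linear estimates}

The Hardy and radial Sobolev inequalities on $\R^5$ read
\begin{equation}\label{hardy}
\|r^{-s}\Psi(t)\|_{L^2}\lesssim\|\Psi[t]\|_{\cH^s}\quad(s=\tfrac12,1,\tfrac32),\qquad|\Psi|\lesssim r^{s-1/2}\|\Psi[t]\|_{\cH^s}\quad(s=1,\tfrac32).
\end{equation}
Kirchhoff's formula in $\R^3$, applied to a first spherical harmonic, gives the retarded solution of $\Psi_{tt}+\cL\Psi=r^{-2}F$ as
\begin{equation}\label{T}
\cT F(t,r)=\frac12\iint_{|r-\rho|<t-t'<r+\rho}k\,F(t',\rho)\,\frac{dt'\,d\rho}{\rho^2},\qquad k=\frac{r^2+\rho^2-(t-t')^2}{2r\rho}.
\end{equation}
On the domain of integration, $|k|\leq1$ and $t'-\rho\leq t-r$. Forcing terms are extended by zero before the initial time. Integration along incoming rays yields
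\begin{equation}\label{dT}
\p_+\cT F(t,r)=\int_r^\infty(F-2\cT F)(t+r-\rho,\rho)\,\frac{d\rho}{\rho^2}.
\end{equation}

\begin{lemma}\label{lem-lin}
If $\Psi_{tt}+\cL\Psi=r^{-2}F$ on an interval with left endpoint $t_0$, then
\begin{align}
\|\Psi[\cdot]\|_{L^\infty\cH^{1/2}}+\|\Psi\|_{L^2_\mu\cap L^4_\mu}&\lesssim\|\Psi[t_0]\|_{\cH^{1/2}}+\|F\|_{L^2_\mu},\label{L1}\\
\|\Psi[\cdot]\|_{L^\infty\cH^1}+\Big\|\frac\Psi r\Big\|_{L^2L^\infty}+\Big\|\frac\Psi{r^{1/2}}\Big\|_{L^2_\mu}&\lesssim\|\Psi[t_0]\|_{\cH^1}+\|r^{-2}F\|_{L^1L^2},\label{L2}\\
\|\Psi[\cdot]\|_{L^\infty\cH^{3/2}}+\Big\|\frac\Psi r\Big\|_{L^2_\mu}+\|(s_i)\|_{\ell^2(\mathbb Z)}&\lesssim\|\Psi[t_0]\|_{\cH^{3/2}}+\|(0,r^{-2}F)\|_{L^1\cH^{3/2}},\label{L3}
\end{align}
where $s_i$ is the supremum of $|\Psi|/r$ over all $t$ and $2^i\leq r\leq2^{i+1}$. If one of the right-hand sides is finite on $[t_0,\infty)$, then $\Psi$ scatters in the corresponding space.
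\end{lemma}

\begin{proof}
By the Fourier transform in $\R^5$, a free wave has the form
\[
\Psi=\int_\R e^{i\omega t}j(\omega r)h(\omega)\,d\omega,\qquad j(x)=\frac{\sin x}x-\cos x,\qquad\|\Psi[t]\|_{\cH^s}\sim\||\omega|^sh\|_{L^2},
\]
and $|j(x)|\lesssim\min\{x^2,1\}$. For such a wave, the three $L^2_\mu$ bounds follow from Plancherel's theorem in $t$. The $L^4_\mu$ bound follows from $\dot H^{1/4}(\R)\subset L^4(\R)$ and Minkowski's inequality. Moreover,
\[
s_i\lesssim\sum_l2^{-|i+l|}\||\omega|^{3/2}h\|_{L^2(|\omega|\sim2^l)}.
\]
If $\phi(t)=\int e^{i\omega t}h\,d\omega$, then $\Psi$ is the mean of $\phi$ on $[t-r,t+r]$ minus the mean of its two endpoint values. Hence $|\Psi|/r\lesssim M\phi'(t)$, which gives the $L^2L^\infty$ bound, as in \cite{KM}.

Duhamel's formula now yields \eqref{L2} and \eqref{L3}. The $\cH^{1/2}$ bound for $\cT F$ is dual to the $L^2_\mu$ bound for free waves. For $p=2,4$, Young's inequality in $t$ gives
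\[
r^{-1/p}\|\cT F(\cdot,r)\|_{L^p_t}\lesssim\int_0^\infty\min\Big\{\Big(\frac r\rho\Big)^{1/2},\Big(\frac\rho r\Big)^{1/p}\Big\}\,\rho^{-1/2}\|F(\cdot,\rho)\|_{L^2_t}\,\frac{d\rho}\rho,
\]
and Young's inequality in $\log r$ completes \eqref{L1}. Scattering follows by applying the estimates on $[t,\infty)$ with $t\to\infty$.
\end{proof}

\subsection{An endpoint estimate modulo a lattice}

The next estimate uses the subadditivity of $d$. It is essential later that both of its sides are quadratic, however large $w$ is.

\begin{lemma}\label{lem-max}
Let $I$ be a compact interval and $w\in C(I;H^1(0,1))\cap C^1(I;L^2(0,1))$, with $w(t,0)=0$. Then
\[
\Big\|\frac{d(w)}r\Big\|_{L^2(I;L^\infty(0,1))}^2\lesssim\int_I\int_0^1\Big\{\frac{d(w)^2}{r^3}+r|\Box w|^2+w_r^2\Big\}dr\,dt+\sup_I\|\nabla w\|^2_{L^2(0,1)}.
\]
\end{lemma}

\begin{proof}
Let $r_0=\min\{|I|,1\}/4$. For $r\geq r_0$, it suffices to use $d(w)/r\leq r_0^{-1/2}\|w_r\|_{L^2(0,1)}$. To treat $r<r_0$, reflect $w$ evenly across the endpoints $t_1,t_2$ of $I$. On the tripled interval, $\nu=\Box w$ is the sum of the reflected function and the measures $\pm2w_t(t_i)\delta_{t=t_i}$.

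Let $\delta(\xi,\eta)$ denote $d(w)$ in the coordinates $\xi=t-r$, $\eta=t+r$. The alternating sum of the values of $w$ at the corners of a closed null rectangle $\Pi$ is at most $|\nu|(\Pi)$ in modulus. Since $d$ is even and subadditive,
\begin{equation}\label{rect}
\delta(\xi_1,\eta_1)\leq\delta(\xi_1,\eta_2)+\delta(\xi_2,\eta_1)+\delta(\xi_2,\eta_2)+|\nu|(\Pi).
\end{equation}
Fix $t\in I$ and $r<r_0$, with null coordinates $(\xi,\eta)$. For $i\geq0$, put $h_i=2^{1-i}r$, let $\delta_i$ be the mean of $\delta(\xi,\cdot)$ on $J_i=[\xi+h_i,\xi+2h_i]$, and let $\Pi_i=[\xi-h_i,\xi]\times(J_i\cup J_{i+1})$. The radial coordinate is comparable to $h_i$ on $\Pi_i$. We take $\xi_1=\xi$ in \eqref{rect} and average over $\xi_2\in[\xi-h_i,\xi]$, $\eta_1\in J_i$, $\eta_2\in J_{i+1}$. This gives
\[
\delta_i\leq\delta_{i+1}+C_0\iint_{\Pi_i}d(w)\,d\mu+|\nu|(\Pi_i).
\]
We have $\delta_i\to0$, because $w$ vanishes on the axis. The $\Pi_i$ have bounded overlap and lie in $\Gamma_-$, where
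\[
\Gamma_\pm=\{(t',\rho):|t'-(t\pm r)|\leq\rho\leq3r\}.
\]
Summing over $i$, we bound $\delta_0$ by integrals over $\Gamma_-$. Symmetrically, the mean of $\delta(\cdot,\eta)$ on $[\xi-2r,\xi]$ is bounded by integrals over $\Gamma_+$. One more average of \eqref{rect}, now with $(\xi_1,\eta_1)=(\xi,\eta)$ and $(\xi_2,\eta_2)\in[\xi-2r,\xi]\times J_0\subset\Pi_0$, shows that
\[
d(w(t,r))\lesssim\sum_\pm\Big(\iint_{\Gamma_\pm}d(w)\,d\mu+|\nu|(\Gamma_\pm)\Big).
\]

Let $g(t')^2=\int_0^1\{\rho^{-3}d(w)^2+\rho|\Box w|^2\}\,d\rho$ on $I$, extended by reflection to the tripled interval and by zero beyond it. By the Cauchy--Schwarz inequality in $\rho$ and H\"older's inequality in $t'$, the absolutely continuous terms contribute at most
\[
C_0\sum_\pm\int_{|\tau|\leq3r}g(t\pm r+\tau)\Big(\log\frac{3r}{|\tau|}\Big)^{1/2}d\tau\lesssim r\,\big(M(g^{3/2})(t)\big)^{2/3}.
\]
The measure at $t_i$ contributes only if $|t-t_i|\leq4r$, and then at most $C_0\,r\,M(\mathbf 1_{(0,1)}w_t(t_i))(t-t_i)$. The lemma follows, as $M$ is bounded on $L^{4/3}$ and $L^2$.
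\end{proof}

\section{Energy-type arguments and global existence}

In this section, we remove two small solutions from $\Psi$ and show that the energy $E(t)$ of what is left stays finite and satisfies
\begin{equation}\label{sublin}
E(t)=o(t)\qquad\text{as }t\to\infty.
\end{equation}
By time reversal, it is enough to consider $t\geq0$ from now on.

\subsection{Splitting of the solution}

Let $\ep>0$ be a small constant depending only on $n$. By separating the very high and the very low frequencies, we write
\[
\Psi[0]=(\Theta,0)+y[0]+z_1[0]+z_2[0],\qquad y[0]\in\cH^1,\qquad\|z_1[0]\|_{\cH^{1/2}}+\|z_2[0]\|_{\cH^{3/2}}\leq\ep.
\]
We let $z_1$ and $z_2$ solve \eqref{semi} with $\cN$ replaced by $\cN_0$ and $\cN_\infty$, respectively. Since $|\cN_0'(z)|\lesssim|z|$, estimate \eqref{L1} produces a global $z_1$ by contraction in $L^4_\mu$.

The function $\phi=r^{-2}z_2$ has to solve $\phi_{tt}-\Delta\phi=F(r,\phi):=r^{-3}(2r\phi-\sin2r\phi)$ on $\R^5$. There, the Sobolev and Hardy inequalities give
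\[
\|F\|_{\dot H^{1/2}}\lesssim\|\nabla_xF\|_{L^{5/3}}\lesssim\|\phi\|^2_{L^{10}}\big\||\nabla_x\phi|+|\phi|/r\big\|_{L^{5/2}}\lesssim\|\phi\|^2_{L^{10}}\|\phi\|_{\dot H^{3/2}},
\]
and likewise for differences. The usual contraction in the Strichartz space $L^\infty\dot H^{3/2}\cap L^2L^{10}$ thus gives a global solution with $\|F\|_{L^1\dot H^{1/2}}\lesssim\ep^3$.

By Lemma \ref{lem-lin}, both $z_1$ and $z_2$ scatter in $\cX$, and
\begin{equation}\label{zeta}
\zeta(t):=\|r^{-1}z_1(t)\|_{L^2}+\|r^{-2}z_2(t)\|_{L^2}\qquad\text{satisfies}\qquad\|\zeta\|_{L^2(0,\infty)}\lesssim\ep.
\end{equation}
With the numbers $s_i$ associated to $z_2$, put $\sigma(r)=2\sum_is_i\min\{2^i/r,r/2^i\}^{1/4}$. Then
\begin{equation}\label{sigma}
|z_2|\leq r\sigma(r),\qquad\|\sigma\|_{L^\infty\cap L^2(dr/r)}\lesssim\ep,\qquad\sigma(r)\leq\sigma(\rho)\max\{r/\rho,\rho/r\}^{1/4}.
\end{equation}

We seek $\Psi=w+z_1+z_2$, with $w=\Theta+y$. The equation for $w$ is
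\begin{gather}
\Box w+f(r,w)=S=S_1+S_2,\label{eq-w}\\
S_1=f(r,w+z_2)-f(r,w+z_1+z_2)+r^{-2}W'(z_1),\notag\\
S_2=f(r,w)-f(r,w+z_2)+r^{-1}\sin(2z_2/r).\notag
\end{gather}
For $r\geq1$, we have $\Theta=nP$. There, Lemma \ref{lem-N} gives $\Box y+f(r,y)=S$ and $r^2S_2=\cN(r,y+z_2)-\cN(r,y)-\cN_\infty(r,z_2)$. From \eqref{W}--\eqref{N3}, we obtain
\begin{align}
|S_i|&\lesssim r^{-2}|z_i|,&&r>0,\label{S1}\\
|S|&\lesssim r^{-2}\big(|z_1|d(w)+|z_2|\big)+r^{-1/2}(1+|w|)|z_1|,&&r\leq1,\label{S2}\\
|\Box w|&\lesssim r^{-2}\big(d(w)+|z_2|\big)+r^{-1/2}(|w|+|z_1|),&&r\leq1,\label{boxw}\\
|S_2|&\lesssim r^{-4}|z_2|\big(1+y^2+|y||z_2|\big),&&r\geq1.\label{S3}
\end{align}
Consequently, if $\la,R\geq1$ and $y(t,r)^2\leq\la r$ for $r\geq R$, then for such $r$
\begin{equation}\label{far}
|S_2|\lesssim r^{-2}|z_2|\kappa_\la(r),\qquad\|S(t)\|_{L^2(R,\infty)}\lesssim\zeta(t)\kappa_\la(R).
\end{equation}
Here $\kappa_\la(r)=\min\{1,\la/r+\sigma(r)(\la/r)^{1/2}\}$. This function is nonincreasing, and
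\[
\kappa_\la\lesssim(\la/r)^{1/2},\qquad\|\kappa_\la\|_{L^2}\lesssim\la^{1/2}.
\]

To solve \eqref{eq-w} locally, write it as $y_{tt}+\cL y=\mathcal G(y)$. By \eqref{N1} and \eqref{N3}, $\|\mathcal G(0)\|_{L^2}\lesssim1+\zeta$ and
\[
\|\mathcal G(y)-\mathcal G(\tilde y)\|_{L^2}\lesssim\big(1+\zeta+\|y/r\|_{L^2}+\|\tilde y/r\|_{L^2}\big)\|(y-\tilde y)/r\|_{L^\infty}.
\]
Hence \eqref{L2} gives a solution with $y[\cdot]\in C\cH^1$, $y/r\in L^2_{\rm loc}L^\infty$, and $S\in L^1_{\rm loc}L^2$. It exists on a maximal interval $[0,T^*)$, and $\|y[t]\|_{\cH^1}$ is unbounded if $T^*<\infty$.

Define the angle $\psi$ by $w=G(r,\psi)$. Let $e=\frac12a^2(\psi_t^2+\psi_r^2)+V$ be its energy density, with $a$ and $V$ evaluated at $(r,\psi)$, and let $E(t)=\int e\,dr$. Then
\begin{equation}\label{enid}
\p_te-\p_r(a^2\psi_t\psi_r)=w_tS.
\end{equation}
This identity, like the multiplier identity below, may be integrated with no boundary term at $r=0$. To see this, regularize the data and the forcing term of $r^{-2}y$ on $\R^5$. The approximations are $O(r^2)$ at the origin and converge in the norms of \eqref{L2}, so the nonlinear terms converge in $L^1L^2$ by \eqref{N1}.

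We have $y_t=a\psi_t$, $r|\psi-\varphi|\leq|y|\leq(r^2+2)^{1/2}|\psi-\varphi|$, and
\begin{equation}\label{yr}
|y_r-a\psi_r|\leq|\psi-\varphi|+\sqrt3\,|\varphi'|.
\end{equation}
Also, $V\lesssim y^2/r^2$ for $r\notin[1/2,1]$. Thus $E(t)$ is finite. Hardy's inequality $\|\psi-\varphi\|_{L^2}\leq2\|r\p_r(\psi-\varphi)\|_{L^2}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{coer}
\|y[t]\|^2_{\cH^1}\lesssim1+E(t),\qquad y(t,r)^2\leq6r\int_r^\infty e\,d\rho\quad(r\geq1).
\end{equation}

\subsection{A Morawetz estimate near the origin}

The next proposition says that, when the total energy is at most $\la$, the energy near the origin is only $O(\la^{2/5})$.

\begin{prop}\label{prop-core}
Let $T<T^*$ and $\la\geq1$, and assume that $y^2\leq\la r$ on $[0,T]\times[1,\infty)$. Put $\ell=2\la^{1/5}$. For every interval $I\subset[0,T]$,
\begin{gather}
\|\p_+w(\cdot,r)\|^2_{L^2(I)}\lesssim1+|I|\log^2(2+\la/r)\qquad(r\geq\ell),\label{C1}\\
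\sup_{[0,T]}\big(\|\nabla w\|^2_{L^2(0,1)}+\|\p_+w\|^2_{L^2(0,\ell)}\big)\lesssim\ell^2,\qquad\int_I\int_0^1\frac{|\nabla w|^2}{r^{1/2}}\,dr\,dt\lesssim\ell^2+\ell|I|,\label{C2}\\
\int_I\int_0^1|w_tS|\,dr\,dt\lesssim\|\zeta\|_{L^2(I)}\la^{1/2}(\la+|I|)^{1/2}.\label{C3}
\end{gather}
The constants are independent of $T$, $I$, and $\la$.
\end{prop}

\begin{proof}
Let $p=\p_+w$ and $m=\p_-w$. For $r\geq\ell$, we have $q|y|\lesssim\la^{1/2}r^{-7/2}\leq r^{-1}$. Hence \eqref{N1}, \eqref{N4}, and \eqref{far} imply
\[
|f(r,y)|+|S_2|\lesssim\min\{r^{-1},\la^{1/2}r^{-3/2}\}.
\]
By \eqref{S1} and \eqref{zeta}, $\int_1^\infty\|S_1(\cdot,r)\|_{L^2_t}\,dr\lesssim1$. We integrate $\p_-\p_+y=S-f(r,y)$ along incoming rays back to $t=0$. Since $\p_+y(0)\in L^2$ and $\Theta'$ is bounded, this proves \eqref{C1}.

Next, let $U=r^{-2}W(w)+\frac12qw^2$, and let $U'$ be its derivative in $r$ at fixed $w$. Equation \eqref{eq-w} reads $\Box w+U_w=B(r,w)+S$, and therefore
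\[
\tfrac12\p_-p^2+\p_+U-U'=(B+S)p,\qquad\tfrac12\p_+m^2+\p_-U+U'=(B+S)m.
\]
On $[0,\ell]$, we use the weights
\[
\alpha=A+\gamma,\qquad\beta=2-\gamma,\qquad\gamma(r)=\min\{r,1\}^{1/2}+r/\ell,
\]
where $A$ is a large absolute constant. For $r\geq\ell$, we set $\beta=0$ and $\alpha=(A+2)(2-r/\ell)_+$. Define
\[
\cF=\int\Big\{\frac{\alpha p^2+\beta m^2}2+(\alpha+\beta)U\Big\}dr,\qquad\cM=\int_0^1\Big\{\frac{|\nabla w|^2}{r^{1/2}}+\frac{d(w)^2}{r^3}\Big\}dr.
\]
The two identities give
\[
\frac{d\cF}{dt}+\int\Big\{\frac{\alpha'p^2-\beta'm^2}2-(\alpha-\beta)'U-(\alpha-\beta)U'\Big\}dr=\int(B+S)(\alpha p+\beta m)\,dr.
\]
On $(0,\ell)$, we have $\ell^{-1}\leq\gamma'\leq\min\{r^{-1/2},r^{-1}\}$, so $-U'\gtrsim\gamma'U+r^{-3}d(w)^2$ by \eqref{W} and \eqref{N4}. On $(\ell,2\ell)$, only the term with $p^2$ is negative. For large $A$, the integral on the left is thus at least
\[
C_0^{-1}\big(\cM+\cF/\ell\big)-\frac{C_0}\ell\int_\ell^{2\ell}p^2\,dr.
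\]
On the right, the region $r\geq1$ contributes at most $C_0(1+\zeta)\cF^{1/2}$, by \eqref{N4} and \eqref{S1}. For $r\leq1$, we have $|w|\leq(r\cM)^{1/2}$, so $|B|\leq C_0\min\{\cM^{1/2},r^{-2}\}$ by \eqref{N3} and \eqref{N4}. It follows that $\int_0^1|B||\nabla w|\,dr\leq C_0\cM^{7/8}$.

Let $I=[t_1,t_2]$ and $Z=\sup_I\cF+\int_I(\cM+\cF/\ell)\,dt$. Young's inequality and \eqref{C1} now yield
\[
Z\leq C_0\cF(t_1)+C_0\int_I\int_0^1|\nabla w||S|\,dr\,dt+C\ell(1+|I|).
\]
In particular, $Z$ is finite. By \eqref{boxw}, $\int_0^1r|\Box w|^2\,dr\leq C_0(\cM+\zeta^2)$, so Lemma \ref{lem-max} gives $\|d(w)/r\|^2_{L^2(I;L^\infty(0,1))}\leq C_0(1+Z)$. Together with \eqref{S2}, this implies
\begin{equation}\label{work0}
\int_I\int_0^1|\nabla w||S|\,dr\,dt\leq C_0\|\zeta\|_{L^2(I)}Z^{1/2}(1+|I|+Z)^{1/2}.
\end{equation}
For small $\ep$, we can absorb this term and obtain
\begin{equation}\label{Z}
Z\leq C_0\cF(t_1)+C\ell(1+|I|).
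\end{equation}

Take $|I|=K\ell$, with $K$ a large absolute constant. There is $t\in I$ with $\cF(t)\leq Z/K$. Applying \eqref{Z} again on $[t,t_2]$ gives $\cF(t_2)\leq\frac12\cF(t_1)+C\ell^2$. Since $\cF(0)\lesssim\ell$, iteration and \eqref{Z} show that $\cF\lesssim\ell^2$ on $[0,T]$. Hence $Z\lesssim\ell^2+\ell|I|$ for every $I$, which proves \eqref{C2}. The factor $Z^{1/2}$ in \eqref{work0} came from $\sup_I\|\nabla w\|_{L^2(0,1)}$, which we now know to be $O(\ell)$. As $\ell^2(\ell^2+\ell|I|)\lesssim\la(\la+|I|)$, we obtain \eqref{C3}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}(i)}

For $T<T^*$, let $\la(T)=1+6\sup_{[0,T]}E$. By \eqref{coer}, \eqref{C3}, and \eqref{far},
\begin{equation}\label{work}
\int_{t_0}^T\int_0^\infty|w_tS|\,dr\,dt\lesssim\|\zeta\|_{L^2(t_0,T)}\big(\la(T)+T\big).
\end{equation}
Given $0<\delta<1/2$, we choose $t_0$ so close to $T^*$ (or so large, if $T^*=\infty$) that \eqref{enid} and \eqref{work} imply $\la(T)\leq\la(t_0)+\delta(\la(T)+T)$ for all $T\in(t_0,T^*)$. In view of \eqref{coer}, this proves both $T^*=\infty$ and \eqref{sublin}. By \eqref{hardy}, $\Psi=w+z_1+z_2$ is a solution in the sense of the introduction.

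Let $\Psi+D$ be another solution on $I=[t_1,t_2]$, where $|I|\leq1$, and put
\[
\|D\|_I=\|D[\cdot]\|_{L^\infty(I;\cX)}+\|D\|_{L^4_\mu(I\times(0,1))}.
\]
We estimate the difference of the nonlinearities by \eqref{N1}. Using \eqref{L1} for $r\leq1$, \eqref{L2} for $r\geq1$, and \eqref{hardy}, we find
\[
\|D\|_I\leq C_0\|D[t_1]\|_{\cX}+C_0\big(|I|+\|\Psi\|_{L^4_\mu(I\times(0,1))}+\|D\|_I\big)\|D\|_I.
\]
Uniqueness and continuous dependence follow by subdividing $[0,T]$ and using a continuity argument on each piece. \qed

\section{Analysis of the flux through outgoing cones}

The goal of this section is to show that
\begin{equation}\label{relax}
|y|\lesssim r^{1/2}\quad\text{for all }t\geq0,\qquad\lim_{t\to\infty}\sup_{r\leq R}|w(t,r)-\Psi_Q(r)|=0\quad\text{for all }R.
\end{equation}
The quantity that we follow is the energy flux through the cone $t-r=\xi\geq0$,
\[
\cE(\xi)=\int_0^\infty\Big\{\frac12a^2(\p_+\psi)^2+V\Big\}(\xi+r,r)\,dr.
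\]
We denote by $\cE_t(\xi)$ the part of this integral with $\xi+r\leq t$, and we put $\Lambda(\xi)=1+\sup_{[0,\xi]}\cE$.

\subsection{Almost monotonicity of the flux}

\begin{prop}\label{prop-mono}
The function $\Lambda$ is finite, $\Lambda(\xi)=o(\xi)$ as $\xi\to\infty$, and
\begin{equation}\label{ptw}
y(t,r)^2\lesssim\Lambda(\xi)\,r\qquad\text{if }t-r\leq\xi.
\end{equation}
Moreover, fix $K$ and suppose that $\Lambda(\xi_2)\leq K\la$ and $0\leq\xi_2-\xi_1\leq K\la$. Then
\begin{equation}\label{mono}
\int_{t-\xi_2}^{t-\xi_1}e(t,r)\,dr+\cE_t(\xi_2)\leq\cE(\xi_1)+o(1)\la\qquad(t\geq\xi_2),
\end{equation}
where $o(1)\to0$ as $\xi_1\to\infty$, uniformly in $t$, $\xi_2$, and $\la$.
\end{prop}

\begin{proof}
Let $\xi$ be large and $D(t)=\int_{t-\xi}^\infty e\,dr$ for $t\geq2\xi$. As long as $6D\leq\xi$, estimate \eqref{coer} allows us to use \eqref{far} with $\la=\xi$. By \eqref{enid} and \eqref{sublin},
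\[
D(t)^{1/2}\leq E(2\xi)^{1/2}+C\int_{2\xi}^\infty\zeta(t')\kappa_\xi(t'-\xi)\,dt'=o(\xi^{1/2}).
\]
By continuity, this holds for all $t\geq2\xi$. Together with \eqref{work}, it shows that the integral of $|w_tS|$ over $\{t\geq\xi,\ t-r\leq\xi\}$ is $o(\xi)$. By \eqref{enid}, $\cE$ is locally bounded and $\cE(\xi)=o(\xi)$.

The bound on $D$ and \eqref{coer} also show that $y^2\lesssim r$ for $r\geq\max\{t,1\}$, and that $\psi\to n\pi$ along every outgoing ray. Integrating $\p_+\psi$ from infinity gives $y^2\leq6\cE(t-r)r$ for $1\leq r\leq t$. This proves \eqref{ptw} for $r\geq1$. For $r\leq1$, it then follows from \eqref{C2} with $T=\xi+1$.

Now let $D(t)$ be the energy at time $t$ in the region $\Omega=\{\xi_1\leq t-r\leq\xi_2\}$. By \eqref{enid},
\[
D(t)+\cE_t(\xi_2)\leq\cE(\xi_1)+\iint_\Omega|w_tS|.
\]
We use \eqref{C3} for $r\leq1$ and \eqref{far}, with $R=\max\{1,t-\xi_2\}$, for $r\geq1$. The last integral is then at most $C_K\|\zeta\|_{L^2(\xi_1,\infty)}\la^{1/2}(\la+\sup D)^{1/2}$. Hence $\sup D\leq C_K\la$, and \eqref{mono} follows.
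\end{proof}

\subsection{Rigidity when the flux is asymptotically constant}

\begin{prop}\label{prop-rig}
Let $K_j\to\infty$, $\la_j\geq1$, and $\tau_j\geq2K_j\la_j$. Assume that
\[
\Lambda(\tau_j+K_j\la_j)\lesssim\la_j,\qquad\sup_{|\xi-\tau_j|\leq K_j\la_j}|\la_j^{-1}\cE(\xi)-L|\to0.
\]
\begin{enumerate}
\item[(a)] If $\la_j\equiv1$, then $L=E[Q]$ and, along a subsequence, $w(\tau_j+t,r)\to\Psi_Q(r)$ for almost every $(t,r)$.
\item[(b)] If $\la_j\to\infty$, then $L=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: bounds at large distances.} We write $y=y^\sharp+y^\flat$, where
\[
y^\sharp=\cT\cK,\qquad\cK=\cN(r,w)-r^2\cL\Theta+\mathbf 1_{r\geq1}r^2S_2.
\]
Then $y^\flat$ is the sum of the free wave with data $y[0]$ and of $\cT F$, where $F=r^2(S_1+\mathbf 1_{r<1}S_2)$ belongs to $L^2_\mu$ by \eqref{S1}. Let
\[
\cE^\flat(\xi)=\int_0^\infty\big\{|\p_+y^\flat|^2+|y^\flat/r|^2\big\}(\xi+r,r)\,dr.
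\]
The contribution of the free wave tends to zero as $\xi\to\infty$, by the linear energy identity, Huygens' principle, and density. The contribution of $\cT F$ is integrable in $\xi$, since \eqref{L1}, \eqref{dT}, and the Minkowski and Hardy inequalities give $\|\p_+\cT F\|_{L^2L^2}+\|\cT F\|_{L^2_\mu}\lesssim\|F\|_{L^2_\mu}$. Thus
\begin{equation}\label{flat}
\lim_{\xi\to\infty}\int_\xi^{\xi+1}\cE^\flat=0.
\end{equation}

Outside $1/2\leq r\leq1$, we have $\cN(r,w)-r^2\cL\Theta=\cN(r,y)$. In the region $t-r\leq\tau_j+K_j\la_j$, estimates \eqref{ptw}, \eqref{N1}, and \eqref{far} therefore give
\[
|\cK|\lesssim(\la_jr)^{1/2}\big(\min\{1,\la_j/r\}+\sigma(r)\big).
\]
The time integration in \eqref{T} is over an interval of length $2\min\{r,\rho\}$. Using also \eqref{dT} and \eqref{sigma}, we obtain in the same region
\[
|y^\sharp|/r+|\p_+y^\sharp|\lesssim(\la_j/r)^{1/2}\big(\min\{1,\la_j/r\}^{1/2}+\sigma(r)\big).
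\]
By \eqref{yr}, the flux density is $O(|\p_+y|^2+y^2/r^2)$ for $r\geq1$. Hence, for $R\geq1$ and $\xi\leq\tau_j+K_j\la_j$,
\begin{equation}\label{tail}
\cE(\xi)-\cE_{\xi+R\la_j}(\xi)\lesssim\la_j\vartheta(R)+\cE^\flat(\xi),\qquad\vartheta(R):=\frac1R+\int_R^\infty\sigma^2\,\frac{dr}r.
\end{equation}
Note that $\vartheta(R)\to0$ as $R\to\infty$.

\textit{Step 2: passage to the limit.} For a function $g$, let $g_j(t,r)=\la_j^{-1}g(\tau_j+\la_jt,\la_jr)$. This operation commutes with $\cT$. Since $|\cK_j|\lesssim r^{1/2}$ for $t-r\leq K_j$, a subsequence of $\cK_j$ converges weakly to a function $\cK_*$ on $\R\times(0,\infty)$. The kernel of $\cT$ is integrable against $\rho^{1/2}$, so $y^\sharp_j$ converges pointwise to the continuous function $Y=\cT\cK_*$, and $|Y|\lesssim r^{1/2}$.

By \eqref{flat} and \eqref{zeta}, the functions $y_j^\flat$, $\p_+y_j^\flat$, and $(z_2)_j$ tend to zero in $L^2_{\rm loc}$. Along a further subsequence, $y_j\to Y$ almost everywhere. Then \eqref{S1} and \eqref{N2} show that $\cK_j\to\cK_*$ almost everywhere, with
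\[
\cK_*=\cN(r,\Theta+Y)-r^2\cL\Theta\quad\text{in case (a)},\qquad\cK_*=\cN_\infty(r,Y)\quad\text{in case (b)}.
\]
By \eqref{dT} and dominated convergence, $\p_+y_j\to\p_+Y$ in $L^2_{\rm loc}$. For $r\geq1$, we have $|\cK_*|\lesssim|Y|^3/r^2\lesssim r^{-1/2}$, so $Y$ is bounded by \eqref{T}. Using this bound once more, together with \eqref{dT}, we arrive at
\begin{equation}\label{Ybd}
|Y|\lesssim\min\{r^{1/2},1\},\qquad|\cK_*|\lesssim\min\{r^{1/2},r^{-2}\},\qquad|\p_+Y|\lesssim r^{-1}.
\end{equation}

\textit{Step 3: the limit is static.} We insert in \eqref{T} the identity, valid almost everywhere,
\[
\mathbf 1_{|r-\rho|<t-t'<r+\rho}=\mathbf 1_{|t-r-t'|<\rho}-\mathbf 1_{|t-t'|<\rho-r}.
\]
The result is
\begin{equation}\label{side}
Y(t,r)=c'(t-r)+\frac{c(t-r)}r-\frac12\iint_{|t-t'|<\rho-r}k\,\cK_*\,d\mu,
\end{equation}
where
\[
c(\xi)=\frac14\iint_{|\xi-t'|<\rho}\frac{\rho^2-(\xi-t')^2}\rho\,\cK_*(t',\rho)\,d\mu.
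\]
By \eqref{Ybd}, $c$ is bounded and of class $C^1$. In the last term of \eqref{side}, $0\leq k\leq\rho/r$. That term is therefore at most $r^{-1}\int_r^\infty\sup_{t'}|\cK_*|\,d\rho$ in modulus, which is $O(r^{-2})$. In particular, $Y(t,t-\xi)\to c'(\xi)$ as $t\to\infty$.

Fix $K$. Let $\xi_1=\tau_j-K\la_j$ and, using \eqref{flat}, choose $\xi_2\in\tau_j+\la_j[K,K+1]$ with $\cE^\flat(\xi_2)\to0$. By hypothesis, $\cE(\xi_1)-\cE(\xi_2)=o(\la_j)$. Thus \eqref{mono}, \eqref{tail}, and \eqref{yr} imply, for $t\geq K+2$,
\[
\limsup_{j\to\infty}\int_{t-K}^{t+K}|\p_ry_j(t,r)|^2\,dr\lesssim\vartheta(t-K-1)+\frac K{t-K}.
\]
For almost every $t$, the same bound holds for $Y$. Letting $t\to\infty$, we see that $c'$ is constant on $[-K,K]$. Since $K$ is arbitrary and $c$ is bounded, $c$ is constant.

For $h\in\R$, let $\omega(r)=r\sup_t|Y(t+h,r)-Y(t,r)|$. By \eqref{side}, \eqref{Ybd}, and \eqref{N1}, this function is bounded and satisfies
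\[
\omega(r)\lesssim\int_r^\infty\min\{1,\rho^{-2}\}\,\omega(\rho)\,\frac{d\rho}\rho.
\]
Gronwall's inequality gives $\omega=0$. So $Y=Y(r)$, and $\cL Y=r^{-2}\cK_*$.

\textit{Step 4: identification of the limit.} In case (a), $Y'\in L^2$ by \eqref{C2} and \eqref{Ybd}, and $Y(0)=0$. Hence $\Theta+Y$ comes from a static solution of finite energy and degree $n$, and so equals $\Psi_Q$.

In case (b), $\phi=Y/r$ solves $(r^2\phi')'=\sin2\phi$. Thus $r^2\phi'$ has a limit at $r=0$. This limit vanishes because $|\phi|\lesssim r^{-1/2}$, and so $|r\phi'|\leq1$. At infinity, $|\phi|+|r\phi'|\lesssim1/r$ by \eqref{Ybd}. Integrating
\[
\Big(\frac12r^3\phi'^2-r\sin^2\phi\Big)'=-\frac12r^2\phi'^2-\sin^2\phi
\]
over $(0,\infty)$, we find $Y=0$.

\textit{Step 5: computation of $L$.} We have $L=\lim\la_j^{-2}\int_{\tau_j}^{\tau_j+\la_j}\cE(\xi)\,d\xi$. We split the integral defining $\cE$ at $r=\delta\la_j$ and $r=R\la_j$, with $\delta$ small and $R$ large. By Step 2, the middle part converges to the energy of $Q$ on $[\delta,R]$ in case (a), and to zero in case (b). The outer part is $O(\vartheta(R))+o(1)$, by \eqref{tail} and \eqref{flat}.

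For the inner part, note that $|\p_+w-a\p_+\psi|\leq|\psi|\leq|w|/r$ and $V\lesssim w^2/r^2$. By Hardy's inequality along each ray, this part is at most
\[
C\la_j^{-2}\int_{\tau_j}^{\tau_j+2\la_j}\int_0^{\delta\la_j}|\p_+w|^2\,dr\,dt.
\]
By \eqref{C1} and \eqref{C2}, this is $O(\delta^{1/2})$ in case (a) and $O(\la_j^{-3/5}+\delta\log^2\delta)$ in case (b). Letting $j\to\infty$, and then $\delta\to0$ and $R\to\infty$, finishes the proof.
\end{proof}

\subsection{Local convergence to the skyrmion}

\begin{prop}
We have $\cE(\xi)\to E[Q]$ as $\xi\to\infty$, and \eqref{relax} holds.
\end{prop}

\begin{proof}
Letting $t\to\infty$ in \eqref{mono} gives $\cE(\xi_2)\leq\cE(\xi_1)+o(1)\la$. Suppose that $\cE$ is unbounded. We can then choose $\xi_j\to\infty$ such that $\la_j:=\cE(\xi_j)\geq\Lambda(\xi_j)-2\to\infty$. By Proposition \ref{prop-mono}, $\xi_j/\la_j\to\infty$. For each fixed $K$, almost monotonicity and the choice of $\xi_j$ show that $\cE/\la_j\to1$ uniformly on $[\xi_j-2K\la_j,\xi_j]$. This remains true with $K=K_j$, if $K_j\to\infty$ slowly enough. With $\tau_j=\xi_j-K_j\la_j$, it contradicts Proposition \ref{prop-rig}(b). Hence $\cE$ is bounded, and \eqref{ptw} gives the first half of \eqref{relax}.

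Now take $\la_j=1$. If $\xi_j\to\infty$ and $\cE(\xi_j)\to\limsup\cE$, then $\cE$ is asymptotically constant on long intervals to the left of $\xi_j$. If $\cE(\xi_j)\to\liminf\cE$, the same is true to the right of $\xi_j$. By Proposition \ref{prop-rig}(a), both limits equal $E[Q]$. That proposition therefore applies to every sequence $\tau_j\to\infty$.

Finally, \eqref{C2} and \eqref{mono}, with $\xi_1=t-R$ and $\xi_2=t$, bound $\|\nabla w(t)\|_{L^2(0,R)}$ uniformly in time. So $w$ is uniformly continuous on $[0,\infty)\times[0,R]$, and the almost everywhere convergence in Proposition \ref{prop-rig}(a) is locally uniform.
\end{proof}

\section{Final estimates and conclusion of the argument}

It remains to show that $g=w-\Psi_Q$ scatters in $\cX$. We first prove a smoothing estimate of Kato type \cite{K} for the linearized equation. An operator is called \textit{causal} if, for every $T$, its output for $t\leq T$ depends only on its input for $t\leq T$.

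\begin{prop}\label{prop-res}
The operator $1-\cT b_0$ has a bounded causal inverse on $L^2_\mu(\R\times(0,\infty))$.
\end{prop}

\begin{proof}
Under the Fourier--Laplace transform in time, $\cT$ becomes the family of operators $\cT_\omega$, $\operatorname{Im}\omega\geq0$, on $L^2(r^{-2}dr)$ with kernels
\[
k_\omega(r,\rho)=\frac12\int_{|r-\rho|}^{r+\rho}\frac{r^2+\rho^2-\tau^2}{2r\rho}\,e^{i\omega\tau}\,d\tau,\qquad|k_\omega|\leq\min\{r,\rho\}.
\]
Since $\int b_0^2\,d\rho/\rho<\infty$, the operators $\cT_\omega b_0$ are Hilbert--Schmidt. By dominated convergence, they are continuous in the closed half-plane, holomorphic in its interior, and tend to zero as $|\omega|\to\infty$. By the Fredholm alternative and the Paley--Wiener theorem, it suffices to show that each $1-\cT_\omega b_0$ is injective.

Suppose that $h=\cT_\omega b_0h$. Then $|h|\lesssim\min\{r,1\}$ and $\cL_Qh=\omega^2h$. If $\operatorname{Im}\omega>0$, then $h=(\cL-\omega^2)^{-1}(r^{-2}b_0h)\in L^2$. If $\omega=0$, then
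\[
k_0=\frac{\min\{r,\rho\}^2}{3\max\{r,\rho\}}\leq\frac{\rho^2}{3r},
\]
and again $h\in L^2$. In both cases, $h=0$ by Lemma \ref{lem-Q}.

If $\omega$ is real and nonzero, the formula for $k_\omega$ gives $h=Ce^{i\omega r}+o(1)$ as $r\to\infty$. On the other hand, the solutions of $\cL_Qh=\omega^2h$ that are bounded at zero are the multiples of one real function. That function is asymptotic to a nonzero multiple of $\cos(\omega r+\delta)$, because the potential is integrable at infinity. Hence $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
The equation for $g$ is
\[
g_{tt}+\cL g=r^{-2}bg+S,\qquad b=\int_0^1\cN_\Psi(r,\Psi_Q+\theta g)\,d\theta.
\]
By \eqref{relax}, \eqref{N1}, and the periodicity of $\cN_\Psi$,
\[
0\leq b\lesssim\min\{1,r^{-1}\},\qquad\lim_{t\to\infty}\|b(t)-b_0\|_{L^\infty}=0.
\]
Since $y^2\lesssim r$ and $y-g=\Psi_Q-\Theta$ is bounded, \eqref{S1} and \eqref{S3} give
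\[
r^2|S|\leq C\big(|z_1|+|z_2|/r\big)+C_0(z_2/r)^2|g|.
\]
We can therefore write $r^2S=F+b_1g$, with $F\in L^2_\mu$ and $\|b_1\|_{L^\infty\cap L^2_\mu}\leq C_0\ep^2$.

Let $t_0$ be large, and let $g_2$ solve $(\p_t^2+\cL)g_2=r^{-2}b_1g_2$ on $[t_0,\infty)$, with $g_2[t_0]=g[t_0]\in\cH^1$. We have
\[
\|r^{-2}b_1g_2\|_{L^1L^2}\leq\|b_1\|_{L^2_\mu}\|g_2/r\|_{L^2L^\infty}.
\]
By \eqref{L2}, $g_2$ exists globally, scatters in $\cH^1$, and satisfies $r^{-1/2}g_2\in L^2_\mu$. In particular, $bg_2\in L^2_\mu$.

The difference $g_1=g-g_2$ lies in $L^2_\mu$ on bounded time intervals, by \eqref{hardy}. With all functions extended by zero to $t<t_0$, it satisfies
\[
(1-\cT b_0)g_1=\cT\big((b-b_0+b_1)g_1+bg_2+F\big).
\]
The norm of $(1-\cT b_0)^{-1}\cT$ depends only on $n$. If $\ep$ is small and $t_0$ is large, Proposition \ref{prop-res} allows us to absorb the first term on the right in $L^2_\mu([t_0,T]\times(0,\infty))$, uniformly in $T$. Hence $g_1\in L^2_\mu$ on $[t_0,\infty)$. Then $r^2(\p_t^2+\cL)g_1\in L^2_\mu$, and $g_1$ scatters in $\cH^{1/2}$ by Lemma \ref{lem-lin}. All four terms of
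\[
\Psi-\Psi_Q=g_1+g_2+z_1+z_2
\]
thus scatter in $\cX$.
\end{proof}

\section{Loss of Sobolev regularity for $s\leq5/2$}

A high-frequency wave packet in $\Psi$ keeps its amplitude as it travels, while the corresponding packet in $r^2v$ carries the factor $r/a$. Near the origin, this factor is small wherever $v$ is large. We exploit this using the failure of the embedding $H^{5/2}(\R^5)\subset L^\infty$.

\begin{proof}[Proof of Theorem \ref{th2}]
We work in $\Omega=\{r>t\geq0\}$. For $r$ bounded away from zero, $f$ is smooth and globally Lipschitz in $\Psi$. By d'Alembert's formula and Picard iteration, data in $H^1_{\rm loc}\times L^2_{\rm loc}(0,\infty)$ determine a unique continuous solution of \eqref{eq-f} in $\Omega$. It depends continuously on the data, locally uniformly in $\Omega$, and is smooth for smooth data. Since $s\geq1$, the chain rule shows that any solution of the kind described in the theorem agrees with it in $\Omega\cap\{t\leq T\}$.

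For $t_0>0$, the quantity $\|v(t_0)\|_{H^s(t_0,t_0+1)}\in[0,\infty]$ is thus a lower semicontinuous function of the data. We claim that it is unbounded on every open subset of $H^s_{\rm rad}\times H^{s-1}_{\rm rad}$. By Baire's theorem, it is then infinite for all rational $t_0>0$ on a dense $G_\delta$ set, which proves the theorem.

Let $A$ be large. Evaluation at the origin is unbounded for the $H^s(\R^5)$ norm on radial test functions. Hence every ball of data contains, within half of its radius from the center, a pair $(v_0,v_1)\in C_c^\infty\times C_c^\infty$ with $v_0(0)\geq A$. For this pair, $a(r,u_0)\geq Ar$ on some interval $(0,\delta)$ with $\delta<1/2$. Choose $\phi\in C_c^\infty(0,\delta)$ with $\|\phi\|_{L^2}=A^{1/2}$, and put
\[
g_N(r)=N^{-s}\phi(r)\sin Nr.
\]
Let $\Psi^N$ be the solution in $\Omega$ with data $\Psi[0]+(g_N,-g_N')$, and let $v^N$ correspond to it. Below, $N\to\infty$ with everything else fixed.

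By Taylor's formula, with $a=a(r,u_0)$,
\[
v^N[0]-(v_0,v_1)=\frac1{ra}(g_N,-g_N')+(\rho_0,\rho_1).
\]
Here $\rho_0$ and $\rho_1$ are supported in $\operatorname{supp}\phi$, and their derivatives of order $i$ are $O(N^{i-2s})$ and $O(N^{i-s})$, respectively. Interpolating between integer orders, we obtain
\[
\limsup_{N\to\infty}\|v^N[0]-(v_0,v_1)\|_{H^s\times H^{s-1}(\R^5)}\leq C_0\|r\phi/a\|_{L^2}\leq C_0A^{-1/2}.
\]

The function $D=\Psi^N-\Psi-g_N(r-t)$ has zero data, and $|\Box D|\leq2r^{-2}(|D|+|g_N(r-t)|)$. Hence $D$ and $D_r$ are $O(N^{-s})$ on compact subsets of $\Omega$. Let $\chi(r)=\phi(r-t_0)/(ra(r,u(t_0,r)))$. On the support of $\chi$,
\[
v^N(t_0)=v(t_0)+N^{-s}\chi\sin N(r-t_0)+\frac{D(t_0)}{ra}+O(N^{-2s}).
\]
We pair this with $\chi\sin N(r-t_0)$, whose $H^{-s}(\R)$ norm is at most $(1+o(1))N^{-s}\|\chi\|_{L^2}$. Integration by parts shows that the first and third terms contribute $o(N^{-s})$, so the pairing equals $N^{-s}(\frac12\|\chi\|_{L^2}^2+o(1))$. Since $a^2\leq r^2+2$,
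\[
\liminf_{N\to\infty}\|v^N(t_0)\|_{H^s(t_0,t_0+1)}\geq\tfrac12\|\chi\|_{L^2}\geq c(t_0)A^{1/2}.
\]
As $A$ is arbitrary, the claim follows.
\end{proof}

\section*{Appendix}

Here we verify the first assertion of Theorem \ref{th1}. Let $(v_0,v_1)\in\dot H^{3/2}\times\dot H^{1/2}(\R^5)$ be radial and $u_0=\varphi+rv_0$. Then
\[
\Psi[0]-(\Theta,0)=r^2(v_0,v_1)+r^2(\phi_0,\phi_1),
\]
where
\[
\phi_0=\frac1{r^2}\int_0^{rv_0}\big(a(r,\varphi+\theta)-r\big)\,d\theta,\qquad\phi_1=\frac{a(r,u_0)-r}r\,v_1.
\]
The first term belongs to $\cH^{3/2}$ by definition. Since $0\leq a-r\leq\sqrt2$, $|a_r-1|\leq1/r$, and $|a_u|\leq\sqrt2$, we have
\[
r^{1/2}\big(|\phi_0'|+|\phi_0|/r+|\phi_1|\big)\lesssim r^{-1/2}\big(|v_0'|+|v_1|\big)+r^{-3/2}|v_0|.
\]
By Hardy's inequality, the $L^2(\R^5)$ norm of the right-hand side is controlled by $\|(v_0,v_1)\|_{\dot H^{3/2}\times\dot H^{1/2}}$. The dual inequality $\|h\|_{\dot H^{-1/2}(\R^5)}\lesssim\|r^{1/2}h\|_{L^2(\R^5)}$, applied to $\nabla_x\phi_0$ and $\phi_1$, gives $r^2(\phi_0,\phi_1)\in\cH^{1/2}$. Continuity with respect to $(v_0,v_1)$ follows from the same pointwise bound and dominated convergence.

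\end{document}
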